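\documentclass[reqno,letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Injectivity of Pr\"ufer modules]{A short proof of the injectivity criterion for Pr\"ufer modules over Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a basic closed path in a finite graph $E$, and let $K$ be a field. Abrams, Mantese and Tonolo proved that the Pr\"ufer $L_K(E)$-module $U_{E,c-1}$ is injective exactly when $c$ is a maximal cycle, and that it is then the injective envelope of the Chen simple module $V_{[c^\infty]}$, with endomorphism ring $K[[x]]$. We give a short proof of the whole theorem from the defining relations of $L_K(E)$. The only facts about injective modules that we use are Baer's criterion and the injectivity of divisible modules over a principal ideal domain.
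\end{abstract}

\maketitle

\section{Introduction}

The Pr\"ufer group $\mathbb Z(p^\infty)$ is injective for a simple reason: it is divisible. In \cite{AMT19}, Abrams, Mantese and Tonolo attached an analogous module $U_{E,c-1}$ over the Leavitt path algebra $L_K(E)$ to each basic closed path $c$ in a finite graph $E$. Their main result \cite[Theorem 6.4]{AMT19} says that $U_{E,c-1}$ is injective if and only if $c$ is a maximal cycle, and in that case identifies it as an injective envelope and computes its endomorphism ring. We reprove this result in full (Theorem \ref{thm:main}), and show that here too injectivity comes down to divisibility over a principal ideal domain.

The original proof of sufficiency uses a division algorithm in $L_K(E)$, two Morita reductions, a description of the two-sided ideals, the B\'ezout property \cite{AMT18}, and pure-injectivity. Necessity is deduced there from the computation of $\Ext^1$ between Chen simple modules in \cite{AMT15}. Later work builds on the theorem: it is applied to the Jacobson algebra in \cite{AMT21}, and it is an ingredient in the recent description of injective envelopes for exclusive cycles in arbitrary graphs (see \cite[Remark 4.24]{AMT26b}). One could shorten the proof of sufficiency by means of a lemma in \cite[Section 2]{AMT26a}, which lifts injectivity from $R/J$ to $R$ when the ideal $J$ has local units. That route still requires the theory of graded ideals, the identification of a quotient of $L_K(E)$ with a matrix ring over $K[x,x^{-1}]$, and a Morita equivalence.

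Our proof uses none of these tools. Write $L=L_K(E)$, $U=U_{E,c-1}$ and $v=s(c)$. When $c$ is maximal, $vU$ is a divisible module over the polynomial ring $K[t]$, where $t$ acts as the \emph{ghost} path $c^*$. Given a homomorphism from a left ideal $I$ to $U$, we extend its restriction to $vI$ to a $K[t]$-linear map $\psi:vL\to vU$. The element required by Baer's criterion is then
\[
u=\sum_{\lambda}\lambda\,\psi(\lambda^*),
\]
summed over the finitely many paths $\lambda$ that meet $v$ only at their end. When $c$ is not maximal, there is a cycle $d$ for which $d^*$ is locally nilpotent on $U$, and this produces an equation $(d-1)u=y$ with no solution.

Several of the ideas have antecedents. The use of high powers of $c$ and $c^*$ to simplify elements of $L$ occurs in \cite[Sections 3 and 8]{AMT19}, and our computation of the endomorphism ring is the classical one, as it is there. Equations of the form $(d-1)u=y$ underlie the results of \cite{AMT15}. Ko\c{c} and \"Ozayd{\i}n \cite{KO} describe finite dimensional modules through their components at maximal sinks and at base vertices of maximal cycles. The orthogonality of first-entry paths is a standard device (see \cite[Section 3]{AMT26a}). Finally, the extension argument is an explicit form of the classical construction of injectives by coinduction (Remark \ref{rem:coind}).

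Section \ref{sec:prufer} recalls the definitions and records the elementary properties of $U$. In Section \ref{sec:conditions} we prove that maximality is necessary and state the theorem. The proof is completed in Section \ref{sec:maximal}. Throughout, $E$ is a finite graph, $K$ is any field, and modules are left modules.

\section{Leavitt path algebras and their Pr\"ufer modules}\label{sec:prufer}

Write $E=(E^0,E^1,s,r)$. A \emph{path} is a vertex, or a sequence of edges $e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$ for $i<n$. A path $c=e_1\cdots e_n$ with $n\ge1$ is \emph{closed} if $r(e_n)=s(e_1)$. A closed path is \emph{basic} if it is not a power of a shorter closed path, and is a \emph{cycle} if the vertices $s(e_i)$ are distinct. Its \emph{cyclic shifts} are the paths $e_i\cdots e_ne_1\cdots e_{i-1}$. It \emph{connects to} a vertex $v$ if there is a path from its source to $v$.

The Leavitt path algebra $L=L_K(E)$ is the $K$-algebra generated by the vertices, which are orthogonal idempotents with sum $1$, and by elements $e,e^*$ $(e\in E^1)$, subject to
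\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),
\]
and to $w=\sum_{s(e)=w}ee^*$ for each vertex $w$ that emits an edge. We use the following immediate consequences of these relations (see \cite{AAS}). The algebra $L$ has a $K$-linear involution $*$ that fixes the vertices and exchanges $e$ and $e^*$. It is $\mathbb Z$-graded, with $\deg e=1$ and $\deg e^*=-1$. It is spanned by the products $\mu\nu^*$, where $\mu$ and $\nu$ are paths. Lastly, $\nu^*\nu=r(\nu)$, while $\nu^*\mu=0$ unless one of $\mu,\nu$ is an initial segment of the other.

\begin{lemma}\label{lem:closed}
Let $c$ be any closed path, let $v=s(c)$, and let $\ell\in L$.
\begin{enumerate}
\item If $\ell(c-1)=0$, then $\ell=0$.
\item For all large $N$, the element $\ell c^N$ is a linear combination of paths $\mu$ with $r(\mu)=v$, and $(c^*)^N\ell$ is a linear combination of elements $\mu^*$ with $r(\mu)=v$.
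\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\ell\neq0$, let $m$ be the least degree occurring in $\ell$. Only degrees greater than $m$ occur in $\ell c$, so $\ell c\ne\ell$.

(2) If $c^N$ is longer than the path $\nu$, then $\nu^*c^N$ is zero or a terminal segment of $c^N$. This proves the first assertion for $\ell=\mu\nu^*$, and hence for all $\ell$. Applying the involution gives the second.
\end{proof}

From now on $c$ is a basic closed path and $v=s(c)$. Let $c^\infty$ be the infinite path $ccc\cdots$. The \emph{Chen module} $V_{[c^\infty]}$ of \cite{Chen} has as a basis the infinite paths of the form $\mu c^\infty$ with $r(\mu)=v$. On such a path $p$, a vertex $w$ acts as the identity if $p$ starts at $w$, an edge $e$ prefixes $e$ if $p$ starts at $r(e)$, and $e^*$ deletes the first edge of $p$ if that edge is $e$. All other products are zero. We need only that $V_{[c^\infty]}$ is a nonzero module generated by $c^\infty$, and that $(c-1)c^\infty=0$.

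\begin{definition}[\cite{AMT19}]
The \emph{Pr\"ufer module} of $c$ is
\[
U=U_{E,c-1}=\varinjlim_{n\ge1}\,L/L(c-1)^n,
\]
where each term maps to the next by right multiplication by $c-1$.
\end{definition}

Let $\alpha_n\in U$ be the image of $1+L(c-1)^n$. Then $U$ is presented by the generators $\alpha_1,\alpha_2,\dots$ and the relations
\begin{equation}\label{eq:relations}
(c-1)\alpha_1=0,\qquad (c-1)\alpha_{n+1}=\alpha_n\quad(n\ge1).
\end{equation}
The maps in the direct system are injective by Lemma \ref{lem:closed}(1), so $L\alpha_1\cong L/L(c-1)$. Hence there is an epimorphism
\begin{equation}\label{eq:epi}
L\alpha_1\longrightarrow V_{[c^\infty]},\qquad \alpha_1\longmapsto c^\infty.
\end{equation}
In particular $\alpha_1\neq0$. We write $Q$ for the $K$-span of the $\alpha_n$.

\begin{lemma}\label{lem:Q}
The subspace $Q$ has the following properties.
\begin{enumerate}
\item The $\alpha_n$ form a basis of $Q$, and $\alpha_1\in Lq$ for every nonzero $q\in Q$.
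\item $Q\subseteq vU$, and $c$ and $c^*$ act on $Q$ as mutually inverse bijections.
\item With $t$ acting as $c^*$, the space $Q$ is an injective $K[t]$-module.
\item $U$ is spanned by the elements $\mu q$, where $q\in Q$ and $\mu$ is a path with $r(\mu)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q=k_1\alpha_1+\dots+k_n\alpha_n$ with $k_n\neq0$, then $(c-1)^{n-1}q=k_n\alpha_1\ne0$.

(2) By \eqref{eq:relations}, $c-1$ is surjective and locally nilpotent on $Q$. A nonzero scalar plus a locally nilpotent operator is invertible, by the geometric series, so $c$ is bijective on $Q$. Thus $Q=cQ\subseteq vU$, and $c^*cq=vq=q$ for $q\in Q$.

(3) On $Q$, the operator $t-1=-c^*(c-1)$ is also surjective and locally nilpotent. A nonzero polynomial has the form $(t-1)^kg(t)$ with $g(1)\neq0$, and $g(t)$ is invertible on $Q$ as in (2). So $Q$ is divisible over the principal ideal domain $K[t]$, and hence injective.

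(4) We have $U=LQ$, and $\ell q=(\ell c^N)\big((c^*)^Nq\big)$ for $\ell\in L$ and $q\in Q$. Now apply Lemma \ref{lem:closed}(2).
\end{proof}

\section{Maximal cycles and the criterion for injectivity}\label{sec:conditions}

\begin{definition}
The closed path $c$ is a \emph{maximal cycle} if it is a cycle and every cycle that connects to $v$ is a cyclic shift of $c$.
\end{definition}

\begin{proposition}\label{prop:necessary}
If the basic closed path $c$ is not a maximal cycle, then $U$ is not injective.
\end{proposition}

\begin{proof}
There is a cycle $d$ that connects to $v$ and is not a cyclic shift of $c$. If $c$ is a cycle, this is the hypothesis. If not, take for $d$ any cycle that is a subpath of $c$. Put $w=s(d)$, and let $\gamma$ be a path from $w$ to $v$.

We first show that $d^*$ is locally nilpotent on $U$. Let $\mu$ be a path with $r(\mu)=v$. If $\mu c^\infty=d^\infty$, then $c^\infty=(d')^\infty$ for a cyclic shift $d'$ of $d$. Since $d'$ is a cycle, the closed path $c$ is then a power of $d'$, and so $c=d'$ because $c$ is basic. This contradicts the choice of $d$. Thus $\mu c^\infty\neq d^\infty$, so for large $N$ neither of $d^N$ and $\mu c^N$ is an initial segment of the other. For $q\in Q$ we get
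\[
(d^*)^N\mu q=\big((d^*)^N\mu c^N\big)(c^*)^Nq=0,
\]
and the claim follows from Lemma \ref{lem:Q}(4).

Now $\gamma\alpha_1\neq0$, since $\gamma^*\gamma\alpha_1=\alpha_1$. Let $y$ be the last nonzero term of the sequence $(d^*)^k\gamma\alpha_1$, $k\geq0$. Then $wy=y$ and $d^*y=0$. By Lemma \ref{lem:closed}(1) applied to $d$, the rule $\ell(d-1)\mapsto\ell y$ defines a homomorphism $L(d-1)\to U$. If it extended to $L$, there would be $u\in U$ with $(d-1)u=y$. Then $u=du-y$ would lie in $wU$, so that
\[
d^*u=d^*du-d^*y=wu=u.
\]
Local nilpotence of $d^*$ would force $u=0$, and hence $y=0$, a contradiction.
\end{proof}

We can now state the theorem.

\begin{theorem}[Abrams--Mantese--Tonolo]\label{thm:main}
For a basic closed path $c$ in a finite graph $E$ and any field $K$, the $L_K(E)$-module $U_{E,c-1}$ is injective precisely when $c$ is a maximal cycle. When this holds,
\begin{enumerate}
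\item $U_{E,c-1}$ is the injective envelope of $V_{[c^\infty]}$, and
\item $\End_{L_K(E)}(U_{E,c-1})\cong K[[x]]$.
\end{enumerate}
\end{theorem}

In view of Proposition \ref{prop:necessary}, it remains to treat maximal cycles.

\section{Proof of the main result: the case of a maximal cycle}\label{sec:maximal}

In this section $c$ is a maximal cycle. Let $P$ be the set of paths with range $v$ that contain no edge with source $v$. In particular $v\in P$. No member of $P$ is a proper initial segment of another, so
\begin{equation}\label{eq:orth}
\lambda^*\mu=\delta_{\lambda,\mu}\,v\qquad(\lambda,\mu\in P).
\end{equation}

\begin{lemma}\label{lem:P}
The set $P$ is finite. Moreover:
\begin{enumerate}
\item Every path with range $v$ has the form $\lambda c^k$ with $\lambda\in P$ and $k\ge0$.
\item Every $u\in U$ satisfies $u=\sum_{\lambda\in P}\lambda\lambda^*u$, and each $\lambda^*u$ lies in $Q$. In particular $vU=Q$.
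\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, every cycle that connects to $v$ contains an edge with source $v$. So a path in $P$ contains no cycle, that is, it repeats no vertex. Hence $P$ is finite.

(1) Cut the given path just before each edge with source $v$. The initial piece, which may have length $0$, lies in $P$. Each further piece has the form $e\lambda$ with $s(e)=v$ and $\lambda\in P$. It is therefore a cycle with source $v$, and so equals $c$.

(2) By (1) and Lemma \ref{lem:Q}(2),(4), we can write $u=\sum_{\lambda\in P}\lambda q_\lambda$ with $q_\lambda\in Q$. Then $\lambda^*u=q_\lambda$ by \eqref{eq:orth}. Taking $\lambda=v$ gives $vU\subseteq Q$, and the reverse inclusion is in Lemma \ref{lem:Q}(2).
\end{proof}

\begin{proposition}\label{prop:injective}
The module $U$ is injective.
\end{proposition}

\begin{proof}
Let $I$ be a left ideal of $L$, and let $\varphi:I\to U$ be a homomorphism. By Baer's criterion, it suffices to find $u\in U$ with $\varphi(\ell)=\ell u$ for all $\ell\in I$.

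Regard $vI\subseteq vL$ as $K[t]$-modules, with $t$ acting as left multiplication by $c^*$. Then $\varphi$ restricts to a $K[t]$-linear map $vI\to vU=Q$. By Lemma \ref{lem:Q}(3), this extends to a $K[t]$-linear map $\psi:vL\to Q$. Set
\[
u=\sum_{\lambda\in P}\lambda\,\psi(\lambda^*).
\]

We claim that the $K[t]$-linear map $\theta:vL\to Q$ given by $\theta(\ell)=\psi(\ell)-\ell u$ is zero. By \eqref{eq:orth}, $\theta$ vanishes on $\lambda^*$ for each $\lambda\in P$. So it vanishes on all the elements $(c^*)^k\lambda^*=(\lambda c^k)^*$. By Lemmas \ref{lem:closed}(2) and \ref{lem:P}(1), for any $\ell\in vL$ and large $N$, the element $(c^*)^N\ell$ is a linear combination of these. Hence
\[
(c^*)^N\theta(\ell)=\theta\big((c^*)^N\ell\big)=0.
\]
Since $c^*$ is bijective on $Q$, the claim follows.

Now let $\ell\in I$. For $\lambda\in P$ we have $\lambda^*\ell\in vI$, so $\lambda^*\varphi(\ell)=\psi(\lambda^*\ell)=\lambda^*\ell u$. Applying Lemma \ref{lem:P}(2) to $\varphi(\ell)$ and to $\ell u$, we obtain
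\[
\varphi(\ell)=\sum_{\lambda\in P}\lambda\lambda^*\varphi(\ell)=\sum_{\lambda\in P}\lambda\lambda^*\ell u=\ell u.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:coind}
The argument shows that sending $u$ to the map $\ell\mapsto\ell u$ gives an isomorphism $U\cong\Hom_{K[t]}(vL,Q)$. Since $vL$ is a projective right $L$-module, this exhibits $U$ as an instance of the Injective Producing Lemma \cite[\S3]{Lam}. Letting $t$ act as $c^*$, rather than as $c$, is what takes care of the exits of the cycle. For example, if $f$ is an edge with source $v$ that is not on $c$, then $c^*f=0$, so $\psi$ automatically vanishes on $fL$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence is given by Propositions \ref{prop:necessary} and \ref{prop:injective}. Assume that $c$ is a maximal cycle.

(1) Let $0\neq u\in U$. By Lemma \ref{lem:P}(2), some $\lambda^*u$ is a nonzero element of $Q$, so $\alpha_1\in Lu$ by Lemma \ref{lem:Q}(1). Thus $L\alpha_1$ is contained in every nonzero submodule of $U$, and so it is simple and essential in $U$. The epimorphism \eqref{eq:epi} is therefore an isomorphism, and the injective module $U$ is the injective envelope of $V_{[c^\infty]}$.

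(2) Since $c-1$ is locally nilpotent on $Q$, we may view $Q$ as a $K[[x]]$-module in which $x$ acts as $c-1$. For $h=\sum_{i\ge0}h_ix^i$, the elements
\[
h\cdot\alpha_n=h_0\alpha_n+h_1\alpha_{n-1}+\dots+h_{n-1}\alpha_1
\]
satisfy the relations \eqref{eq:relations}. So the action of $h$ on $Q$ extends uniquely to an endomorphism $\varphi_h$ of $U$. The map $h\mapsto\varphi_h$ is a ring homomorphism by uniqueness, and it is injective because the $\alpha_n$ are linearly independent.

Conversely, any $\varphi\in\End_L(U)$ preserves $vU=Q$. Let $h_{n-1}$ be the coefficient of $\alpha_1$ in $\varphi(\alpha_n)$, and put $h=\sum_{i\geq0}h_ix^i$. The coefficient of $\alpha_j$ in $\varphi(\alpha_n)$ equals the coefficient of $\alpha_1$ in
\[
(c-1)^{j-1}\varphi(\alpha_n)=\varphi\big((c-1)^{j-1}\alpha_n\big),
\]
which is $h_{n-j}$ for $j\le n$ and $0$ for $j>n$. Hence $\varphi=\varphi_h$, and $\End_L(U)\cong K[[x]]$.
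\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Mathematics 2191, Springer, London, 2017.

\bibitem{AMT15} G. Abrams, F. Mantese and A. Tonolo, \emph{Extensions of simple modules over Leavitt path algebras}, J. Algebra 431 (2015); arXiv:1408.3580.

\bibitem{AMT18} G. Abrams, F. Mantese and A. Tonolo, \emph{Leavitt path algebras are B\'ezout}, Israel J. Math. 228 (2018).

\bibitem{AMT19} G. Abrams, F. Mantese and A. Tonolo, \emph{Pr\"ufer modules over Leavitt path algebras}, J. Algebra Appl. 18 (2019); arXiv:1707.03732.

\bibitem{AMT21} G. Abrams, F. Mantese and A. Tonolo, \emph{Injective modules over the Jacobson algebra $K\langle X,Y\mid XY=1\rangle$}, Canad. Math. Bull. 64 (2021); arXiv:2002.04593.

\bibitem{AMT26a} G. Abrams, F. Mantese and A. Tonolo, \emph{The injective envelope of simple modules over Leavitt path algebras I: simple left ideals}, arXiv:2609.00947 (2026).

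\bibitem{AMT26b} G. Abrams, F. Mantese and A. Tonolo, \emph{The injective envelope of simple modules over Leavitt path algebras II: simples arising from exclusive cycles}, arXiv:2609.00952 (2026).

\bibitem{Chen} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015).

\bibitem{KO} A. Ko\c{c} and M. \"Ozayd{\i}n, \emph{Finite dimensional representations of Leavitt path algebras}, arXiv:1607.04622 (2016).

\bibitem{Lam} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, New York, 1999.

\end{thebibliography}

\end{document}
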